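\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}
\def\Fc{\mathcal{F}}\def\Oc{\mathcal{O}}\def\Pc{\mathcal{P}}
\def\d{\mathrm{d}}\def\1{\mathbf{1}}\def\eps{\varepsilon}

\begin{document}

\title{Golden Parachutes and classical solutions\\ in Sannikov's problem with many agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Sannikov's contracting problem for a team of any number of risk-averse agents protected by limited liability. Production is an arbitrary function of the set of agents at work, effort is binary, and each agent has his own retirement date. For any Brownian monitoring technology, we prove that an optimal contract exists, that all careers have exponential tails, and that every agent who is hired receives a Golden Parachute with positive probability. An explicit inequality on the data is necessary and sufficient for the model to exhibit a Golden Parachute.

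When the agents' signals are independent, the conjugate of the principal's value solves an obstacle problem for a fully nonlinear operator which is not uniformly elliptic. We prove, in every dimension, that it is a classical solution in the continuation region. There the optimal contract is unique, and it is generated by a martingale diffusion of Pareto weights.

\medskip
\noindent{\bf Key words:} continuous-time principal--agent, moral hazard in teams, fully nonlinear elliptic equations, three-point maximum principle.
\end{abstract}

\section{Introduction}

A principal (`she') who cannot observe the effort of an agent (`he') has to make his pay depend on noisy evidence. In the infinite-horizon model of Sannikov \cite{San}, which builds on Holmstr\"om and Milgrom \cite{HM} and on Spear and Srivastava \cite{SS}, this has a striking consequence: a successful agent becomes too expensive to motivate, and he is retired with a Golden Parachute. Possama\"i and Touzi \cite{PT} put this conclusion on rigorous grounds and showed that it can fail. The core of their work is the regularity of the principal's value function, which solves an ordinary differential equation; see also Strulovici and Szydlowski \cite{StSz}.

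\medskip
Most employers have more than one employee, and moral hazard in teams has been a central subject since Holmstr\"om \cite{Hol}. With $N$ agents, the state is the vector of their continuation utilities. The dynamic programming equation becomes a fully nonlinear degenerate partial differential equation, with unbounded controls in the diffusion coefficient, a state constraint and a free boundary. The reduction to this equation is well understood in finite horizon, see Cvitani\'c, Possama\"i and Touzi \cite{CPT}, Elie and Possama\"i \cite{EP} and Hern\'andez Santib\'a\~nez \cite{HS}. Reading a contract off the equation requires a smooth solution. Smoothness is assumed by Luo and Saigal \cite{LS}, and elsewhere it comes from explicit solutions. The recent regularity results of Chen, Qian and Qiao \cite{CQQ} and of Qian and Qiao \cite{QQ} concern one agent and a finite horizon. So does the work of Huang and Touzi \cite{HT}, who bypass the equation. Kr\v sek and Possama\"i \cite{KP} obtain existence of randomised contracts by compactness. We know of no regularity theorem, and no criterion for a Golden Parachute, in Sannikov's model with several interacting agents.

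\medskip
This paper provides both. Our findings are as follows.
\begin{itemize}
\item[$(i)$] For any number of agents, any production function and any Brownian monitoring, including a single team output, an optimal contract exists. Every agent retires in finite time, and every agent who is hired has a positive probability of receiving a Golden Parachute.
\item[$(ii)$] Each agent has an explicit minimal cost $c_i$, which adds a risk premium to the compensation of his effort. A Golden Parachute exists if and only if some team produces more than the sum of the minimal costs of its members. No concavity of marginal utilities is needed.
\item[$(iii)$] With independent signals, the conjugate of the value function is of class $C^3$ in the continuation region. There the optimal contract is unique and uses no lottery. Each wage is a function of a martingale driven by the agent's own signal, and the rest of the team affects only the volatility of this martingale.
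\end{itemize}

We take Pareto weights as state variables, in the spirit of Marcet and Marimon \cite{MM}. This removes the state constraint, and turns the dynamic programming equation into
\begin{equation}\label{intro}
\frac{\kappa_1}{w_{11}}+\dots+\frac{\kappa_N}{w_{NN}}=g,
\end{equation}
where $w_{ii}$ are the pure second derivatives and $g$ is Lipschitz continuous. Ellipticity is lost as $w_{ii}\to\infty$, so the main point is an interior upper bound on $w_{ii}$. For $N=2$ and constant data, \eqref{intro} is equivalent to the equation $u_{11}u_{22}=1$, for which Mooney and Savin \cite{MS} proved such a bound. They also showed that the product equation has singular solutions in higher dimensions. We show that \eqref{intro} has none. The proof uses three-point comparison, which goes back to Ishii and Lions \cite{IL}. In the form used here, with a concave modulus and a localisation at the middle point, the method is due to Hung, Liu and Trudinger \cite{HLT}, and it was applied to further Hessian equations in \cite{HQ,H3}. These works treat rotation-invariant operators. Ours is not of this kind, and we apply the method to viscosity solutions, one coordinate at a time.

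\medskip
Our model is more restrictive than that of \cite{PT} in three respects. Effort is binary, as in DeMarzo and Sannikov \cite{DS}. An agent who stops working is never recalled. All parties have the same discount rate. Moreover, we do not prove smooth fit on the free boundary, see Remark \ref{rem:fit}.

\medskip
Section \ref{sec:model} formulates the problem, and Section \ref{sec:main} states the results. Section \ref{sec:dual} deals with incentive compatibility, existence and duality, and Section \ref{sec:gp} with Golden Parachutes. Section \ref{sec:dpe} derives the dynamic programming equation and identifies the optimal contract. Section \ref{sec:reg} proves regularity.

\section{The contracting problem}\label{sec:model}

\subsection{Signals and contracts}

Let $I:=\{1,\dots,N\}$. An employed agent either works or shirks. The work of agent $i$ adds a vector $\mu_i\in\R^d\setminus\{0\}$ to the drift of a public signal. When the set of agents at work is $S$, the expected revenue rate of the principal is $f(S)$. The function $f$ is arbitrary, except that $f(\emptyset)=0$. Everybody discounts at the rate $r>0$.

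A \emph{contract} for a team $S\subset I$ consists of
\begin{itemize}
\item a filtered probability space satisfying the usual conditions, with a $d$-dimensional Brownian motion $B$;
\item stopping times $(\tau_i)_{i\in S}$ with values in $[0,\infty]$, the retirement dates;
\item non-negative progressively measurable payment rates $(\pi^i)_{i\in S}$, with $\E\int_0^\infty e^{-rt}\pi^i_t\,\d t<\infty$.
\end{itemize}
Agent $i$ is asked to work until $\tau_i$, and $\tau_i=0$ means that he is not hired. The team at time $t$ is $S_t:=\{i\in S:t<\tau_i\}$, and the signal is $X:=\int_0^\cdot\sum_{i\in S_t}\mu_i\,\d t+B$. The filtration may be larger than that of $X$, so public lotteries are allowed. We set
\[
\sigma_i:=1/|\mu_i|,\qquad W^i:=\sigma_i\,\mu_i\cdot B .
\]
Each $W^i$ is a Brownian motion. We say that \emph{signals are independent} if the $\mu_i$ are pairwise orthogonal. At the other extreme, $d=1$ describes a team observed only through its total output.

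\subsection{The agents' problems}

Agent $i$ has a cost of effort $h_i>0$ and a utility function $u_i$ on $[0,\infty)$. As in \cite{PT}, $u_i$ is continuous, increasing, strictly concave and $C^2$ on $(0,\infty)$, with $u_i(0)=0$ and
\[
C^{-1}\pi^{1/\gamma}-C\le u_i(\pi)\le C\big(1+\pi^{1/\gamma}\big),\quad\pi\ge0,\quad\text{for some }\gamma>1\text{ and }C>0 .
\]
A shirking strategy is a predictable process $\alpha$ with values in $[0,1]$. It changes the probability through the stochastic exponential $L^{\alpha}:=\mathcal E\big(-\sigma_i^{-1}\int_0^{\cdot\wedge\tau_i}\alpha\,\d W^i\big)$, and it yields
\[
J^i(\alpha):=\E\int_0^\infty re^{-rt}L^\alpha_t\Big(u_i(\pi^i_t)-h_i(1-\alpha_t)\1_{\{t<\tau_i\}}\Big)\d t .
\]
We write $J^i:=J^i(0)$. The contract is \emph{incentive compatible} if working is a Nash equilibrium, that is, if $J^i(\alpha)\le J^i$ for all $i$ and $\alpha$.

\subsection{The principal's problem}

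The principal obtains
\[
J^{\rm P}:=\E\int_0^\infty re^{-rt}\Big(f(S_t)-\sum_{i\in S}\pi^i_t\Big)\d t .
\]
Given reservation utilities $R\in\R_+^N$, her value $V^{\rm P}(R)$ is the supremum of $J^{\rm P}$ over the incentive compatible contracts for $I$ such that $J^i\ge R_i$ for all $i$.

\begin{definition}
Agent $i$ receives a \emph{Golden Parachute} on the event where $0<\tau_i<\infty$ and he is paid a constant positive rate after $\tau_i$. The model \emph{exhibits a Golden Parachute} if there is $R\in\R^N_+$ such that, under every optimal contract, some agent receives one with positive probability.
\end{definition}

\subsection{Reformulation and Pareto weights}

Set
\[
\beta_i:=\sqrt r\,\sigma_ih_i,\qquad\kappa_i:=\tfrac12\beta_i^2 .
\]
A linear change of time replaces $(r,\sigma_i)$ by $(1,\sqrt r\sigma_i)$ and leaves $\beta_i$ unchanged. \emph{From now on, $r=1$.} We work with the utility flows $\eta^i:=u_i(\pi^i)$ and with
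\[
F_i:=-u_i^{-1},\qquad U_i(p):=\sup_{y\ge0}\{py+F_i(y)\},\quad p\in\R .
\]
The function $F_i$ is decreasing and strictly concave, $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$. Up to changing $C$,
\begin{equation}\label{growth}
C^{-1}y^\gamma-C\le|F_i(y)|\le C(1+y^\gamma),\qquad|F_i'(y)|\le|F_i(y+1)|\le C\big(1+|F_i(y)|\big).
\end{equation}
The function $U_i$ is convex and $C^1$, and $U_i'(p)$ is the unique maximiser in its definition.

For a team $S$ and weights $p\in\R^S$, of any sign, let
\[
J_p:=J^{\rm P}+\sum_{i\in S}p_iJ^i,\qquad w_S(p):=\sup\{J_p:\text{ incentive compatible contracts for }S\},\qquad w_\emptyset:=0 .
\]
The function $w_S$ is finite and convex. If one agent has to be retired at once, the value is
\[
\varphi_S(p):=\max_{i\in S}\big\{w_{S\setminus\{i\}}(p)+U_i(p_i)\big\}\le w_S(p),
\]
where $w_{S\setminus\{i\}}$ ignores the coordinate $p_i$. The \emph{continuation region} is the open set $\Oc_S:=\{w_S>\varphi_S\}$.

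\section{Main results}\label{sec:main}

\subsection{Golden Parachutes}

The \emph{minimal cost} of agent $i$ is
\[
c_i:=\inf_{y>0}\big\{h_i|F_i'(y)|+\kappa_i|F_i''(y)|\big\}=\inf_{\pi>0}\bigg\{\frac{h_i}{u_i'(\pi)}+\kappa_i\frac{|u_i''(\pi)|}{u_i'(\pi)^3}\bigg\}.
\]

\begin{theorem}[Arbitrary monitoring]\label{th:gp}
For every $R\in\R_+^N$ there is an optimal contract. There is also $p\in\R^N_+$ such that every optimal contract attains $w_I(p)$. Moreover, the following hold.
\begin{itemize}
\item[$(i)$] There is $\eps>0$, independent of $R$, such that $\E[e^{\eps\tau_i}]<\infty$ for every optimal contract and every $i$. After $\tau_i$, agent $i$ is paid a constant rate $\xi_i$.
\item[$(ii)$] Every optimal contract satisfies
\begin{equation}\label{euler}
\frac1{u_i'(\pi^i_t)}\le\E\bigg[\frac1{u_i'(\xi_i)}\,\bigg|\,\Fc_t\bigg],\qquad\d t\otimes\d\P\text{--a.e. on }\{t<\tau_i\}.
\end{equation}
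If $\P[\tau_i>0]>0$, then agent $i$ receives a Golden Parachute with positive probability.
\item[$(iii)$] The model exhibits a Golden Parachute if and only if
\begin{equation}\label{crit}
f(S)>\sum_{i\in S}c_i\quad\text{for some }S\subset I .
\end{equation}
If \eqref{crit} fails, then for every $R$ it is optimal to hire nobody.
\end{itemize}
\end{theorem}

Condition \eqref{crit} involves the lengths of the vectors $\mu_i$, but not the angles between them. Hence the existence of a Golden Parachute does not depend on whether the principal can tell one agent's performance from another's.

\begin{example}
If $u_i(\pi)=\sqrt\pi$, then $c_i=2\kappa_i$. In the original time scale, a Golden Parachute therefore exists if and only if $f(S)>r\sum_{i\in S}\sigma_i^2h_i^2$ for some $S$. If $u_i(\pi)=\pi^{1/\gamma}$ with $\gamma>2$, then $c_i=0$, and it is enough that some team has positive revenue.
\end{example}

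\subsection{Classical solution and optimal contract}

The dynamic programming equation of the team $S\neq\emptyset$ is
\begin{equation}\label{DPE}
w=f(S)+\sum_{i\in S}\Big(U_i(p_i)-p_ih_i-\frac{\kappa_i}{w_{ii}}\Big).
\end{equation}
It is of the form $H(p,1/w_{11},\dots,1/w_{nn})=0$, with $n=|S|$ and
\begin{equation}\label{H}
H(p,m):=g(p)-\sum_{i\in S}\kappa_im_i,\qquad g(p):=f(S)+\sum_{i\in S}\big(U_i(p_i)-p_ih_i\big)-w(p).
\end{equation}
Viscosity solutions of such an equation are understood as follows. The function $w$ is a \emph{sub-solution} if, whenever $\psi\in C^2$ touches $w$ from above at $p$, all the $\psi_{ii}(p)$ are positive and $H(p,(1/\psi_{ii}(p))_i)\ge0$. It is a \emph{super-solution} if, whenever $\psi\in C^2$ touches $w$ from below at $p$ and all the $\psi_{ii}(p)$ are positive, $H(p,(1/\psi_{ii}(p))_i)\le0$.

Below, $Y^i$ and $\Pi$ denote the continuation values of agent $i$ and of the principal, see \eqref{YPi}.

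\begin{theorem}[Independent signals]\label{th:reg}
Assume that signals are independent and that each $U_i'$ is locally H\"older continuous, as is the case for power utilities. Let $S\ne\emptyset$ and $w:=w_S$.
\begin{itemize}
\item[$(i)$] The function $w$ is a viscosity super-solution of \eqref{DPE} on $\R^S$, and a sub-solution on $\Oc_S$.
\item[$(ii)$] We have $w\in C^3(\Oc_S)$. On $\Oc_S$, all the $w_{ii}$ are positive and \eqref{DPE} holds in the classical sense.
\item[$(iii)$] For $p\in\Oc_S$, the equation
\begin{equation}\label{SDE}
\d P^i_t=\frac{\beta_i}{w_{ii}(P_t)}\,\d W^i_t,\quad i\in S,\qquad P_0=p,
\end{equation}
has a unique strong solution up to its exit time $\zeta$ from $\Oc_S$. This time is finite, and $P_\zeta\in\partial\Oc_S$. Every contract which attains $w(p)$ satisfies $\zeta\le\min_i\tau_i$ and
\[
u_i(\pi^i_t)=U_i'(P^i_t)\ \ \text{for a.e. }t<\zeta,\qquad Y_t=\nabla w(P_t)\ \ \text{for }t<\zeta,\qquad\Pi_\zeta+P_\zeta\cdot Y_\zeta=w(P_\zeta)=\varphi_S(P_\zeta).
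\]
\end{itemize}
\end{theorem}

Thus, up to $\zeta$, the optimal contract is unique and is a function of the path of $X$. The promised utility of agent $i$ is exposed to the signal of a colleague $j$, with coefficient $\beta_jw_{ij}/w_{jj}$. His current wage is not.

The theorem has content whenever \eqref{crit} holds. Indeed, the proof of Theorem \ref{th:gp}.$(iii)$ gives a team $S$ and weights $p$ with $w_S(p)>\sum_{i\in S}U_i(p_i)$, and $p\in\Oc_S$ if $S$ is minimal with this property.

\begin{remark}\label{rem:fit}
Suppose that $w_S$ is differentiable at $P_\zeta$, and let $i$ attain the maximum in $\varphi_S(P_\zeta)$. The convex function $w_{S\setminus\{i\}}+U_i$ touches $w_S$ from below at $P_\zeta$, so its gradient there is $Y_\zeta$. All promises are then kept optimally by retiring agent $i$ at $\zeta$ on his last wage, and by continuing with the team $S\setminus\{i\}$ and the weights $P_\zeta$. We do not prove this differentiability. At a corner of $w_S$, a lottery may be needed at $\zeta$, and we do not exclude that the whole team stays at work on one of its outcomes. Theorem \ref{th:gp} does not rely on smooth fit.
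\end{remark}

\subsection{An interior estimate}

Theorem \ref{th:reg}.$(ii)$ rests on the following result, where $\mathsf B_\rho$ is the ball of radius $\rho$ centred at $0$ in $\R^n$.

\begin{theorem}\label{th:pde}
Let $H:\mathsf B_{2\rho}\times[0,\infty)^n\to\R$ satisfy, for some $C\ge1$ and all $p,p',m,i$ and $t\ge0$:
\begin{itemize}
\item[{\rm(H1)}] $H(p,0)\le C$ and $|H(p,m)-H(p',m)|\le C|p-p'|$;
\item[{\rm(H2)}] $t/C\le H(p,m)-H(p,m+te_i)\le Ct$;
\item[{\rm(H3)}] for fixed $p$ and $m_i$, the function $H$ is quasi-concave in the variables $(1/m_j)_{j\ne i}\in(0,\infty)^{n-1}$.
\end{itemize}
Let $w$ be an $L$-Lipschitz viscosity solution of $H(p,1/w_{11},\dots,1/w_{nn})=0$ in $\mathsf B_{2\rho}$. Then there are positive constants $K_0$ and $t_0$, depending only on $n,C,L,\rho$, such that
\[
w(te_i)+w(-te_i)-2w(0)\le K_0t^2,\qquad 0<t<t_0,\quad 1\le i\le n .
\]
\end{theorem}

\begin{remark}
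A function $u$ with $u_{11},u_{22}>0$ solves $u_{11}u_{22}=1$ if and only if $w=u+|p|^2/2$ solves $1/w_{11}+1/w_{22}=1$. This is the link with {\rm\cite{MS}}. When $n=2$, condition {\rm(H3)} follows from {\rm(H2)}. The estimate then also covers maxima of operators of the form \eqref{H}, with uniform constants, which correspond to two agents with several effort levels. We do not study that contracting problem here.
\end{remark}

\section{Incentive compatibility, existence and duality}\label{sec:dual}

\subsection{Incentive compatibility}

Fix a contract for a team $S$. We write $\E_t:=\E[\,\cdot\,|\Fc_t]$, and we take c\`adl\`ag versions of
\begin{equation}\label{YPi}
Y^i_t:=\E_t\int_t^\infty e^{t-s}\big(\eta^i_s-h_i\1_{\{s<\tau_i\}}\big)\d s,\qquad\Pi_t:=\E_t\int_t^\infty e^{t-s}\Big(f(S_s)+\sum_{i\in S}F_i(\eta^i_s)\Big)\d s .
\end{equation}
The total utility $G^i:=\int_0^\infty e^{-t}(\eta^i_t-h_i\1_{\{t<\tau_i\}})\d t$ belongs to $L^\gamma$. Let $M^i_t:=\E_tG^i$, and define the predictable process $Z^i$ by $\d\langle M^i,W^i\rangle_t=e^{-t}Z^i_t\,\d t$. Then
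\begin{equation}\label{dY}
\d Y^i_t=\big(Y^i_t-\eta^i_t+h_i\1_{\{t<\tau_i\}}\big)\d t+e^t\,\d M^i_t .
\end{equation}
Let $\lambda$ be predictable, vanish after a deterministic time, and have a supremum with moments of all orders. The H\"older and Burkholder--Davis--Gundy inequalities justify the identity
\begin{equation}\label{cov}
\E\Big[G^i\int_0^\infty\lambda_t\,\d W^i_t\Big]=\E\int_0^\infty e^{-t}\lambda_tZ^i_t\,\d t .
\end{equation}
Given a finite stopping time $\theta$ and a non-null event $A\in\Fc_\theta$, shifting time by $\theta$ and conditioning on $A$ defines a \emph{continuation contract}. Its sensitivities are $Z^i_{\theta+\cdot}$.

The next lemma is Sannikov's characterisation \cite{San}, in a general filtration.

\begin{lemma}\label{lem:IC}
A contract is incentive compatible if and only if $Z^i\ge\beta_i$, $\d t\otimes\d\P$--a.e. on $\{t<\tau_i\}$, for every $i$. In this case its continuation contracts are incentive compatible, and $Y^i\ge0$.
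\end{lemma}

\begin{proof}
If $\alpha$ vanishes after a deterministic time, \eqref{cov} gives
\[
J^i(\alpha)-J^i=\sigma_i^{-1}\,\E\int_0^{\tau_i}e^{-t}L^\alpha_t\alpha_t(\beta_i-Z^i_t)\,\d t .
\]
For general $\alpha$, we have $J^i(\alpha)\le\liminf_{T\to\infty}J^i(\alpha\1_{[0,T]})$, because the flow of utility is bounded from below. This proves the equivalence, and hence the claim on continuation contracts. In any continuation contract, permanent shirking yields a non-negative utility. Thus $\E[Y^i_t|A]\ge0$ for every non-null $A\in\Fc_t$.
\end{proof}

\subsection{Compactness}

We encode payments by $D^i_t:=\int_0^te^{-s}\eta^i_s\,\d s$. The triple $(B,\tau,D)$ takes values in the Polish space
\[
\Xi:=C(\R_+;\R^d)\times[0,\infty]^S\times C([0,\infty];\R^S).
\]
Define the cost $\mathcal C(D):=\sum_i\int_0^\infty e^{-t}|F_i(e^t\dot D^i_t)|\,\d t$ if $D$ starts from $0$ and is absolutely continuous and non-decreasing, and $\mathcal C(D):=\infty$ otherwise. On a sub-level set of $\mathcal C$, the flows $\eta$ are bounded in $L^\gamma(e^{-t}\d t)$ by \eqref{growth}. By the Arzel\`a--Ascoli theorem and the weak lower semicontinuity of convex functionals, these sub-level sets are compact.

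Let $\Pc$ be the set of laws $Q$ on $\Xi$ such that $\E^Q\mathcal C<\infty$ and $B$ is a Brownian motion in the filtration generated by $(B_{\cdot\wedge t},\tau\wedge t,D_{\cdot\wedge t})$. The law of any contract belongs to $\Pc$. Conversely, each $Q\in\Pc$ defines a contract on $\Xi$, after augmentation of the filtration. The Brownian property is a linear condition on $Q$, and it can be tested with bounded continuous functions. Hence $\Pc$ is convex, and $\Pc_c:=\{Q\in\Pc:\E^Q\mathcal C\le c\}$ is weakly compact.

Let $\Lambda$ be the convex cone of the processes $\lambda=\sum_k\phi_k\1_{(t_k,t_{k+1}]}$. Here the sum is finite, the times $t_k$ are deterministic, and $\phi_k$ is a bounded continuous function of $(B_{\cdot\wedge t_k},\tau\wedge t_k,D_{\cdot\wedge t_k})$ with values in $\R_+^S$. Set
\[
\Gamma(Q,\lambda):=\sum_{i\in S}\E^Q\Big[G^i\int_0^{\tau_i}\lambda^i_t\,\d W^i_t-\beta_i\int_0^{\tau_i}e^{-t}\lambda^i_t\,\d t\Big].
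\]
By \eqref{cov}, any contract with law $Q$ satisfies
\begin{equation}\label{Gamma}
\Gamma(Q,\lambda)=\sum_{i\in S}\E\int_0^{\tau_i}e^{-t}\lambda^i_t(Z^i_t-\beta_i)\,\d t .
\end{equation}
So the law of an incentive compatible contract satisfies $\Gamma(Q,\cdot)\ge0$ on $\Lambda$. Conversely, if $\Gamma(Q,\cdot)\ge0$, a monotone class argument shows that the contract defined by $Q$ on $\Xi$ is incentive compatible.

The variables $G^i=D^i_\infty-h_i(1-e^{-\tau_i})$ and $\int_0^{\tau_i}\lambda^i\,\d W^i$ are continuous on $\Xi$. Over $\Pc_c$, the first is bounded in $L^\gamma$ and the second in every $L^q$. Therefore $J^i$ and $\Gamma(\cdot,\lambda)$ are continuous on $\Pc_c$, while $J^{\rm P}$ is upper semicontinuous. All these functionals are affine in $Q$. By \eqref{growth}, each super-level set of $J^{\rm P}$ or of $J_p$ is contained in some $\Pc_c$.

\begin{lemma}\label{lem:exist}
The suprema $V^{\rm P}(R)$ and $w_S(p)$ are attained. For each $R$ there is $p\in\R^N_+$ such that every optimal contract for $R$ attains $w_I(p)$.
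\end{lemma}

\begin{proof}
Constant payments without work are feasible, so attainment follows from the preceding remarks. The function $V^{\rm P}$, extended to $\R^N$ by the same definition, is finite, concave and non-increasing. Let $-p$ be a super-gradient at $R$. An incentive compatible contract with utilities $y$ satisfies $J^{\rm P}\le V^{\rm P}(y)\le V^{\rm P}(R)-p\cdot(y-R)$, that is, $J_p\le V^{\rm P}(R)+p\cdot R$. An optimal contract for $R$ satisfies the reverse inequality, since $p\ge0$.
\end{proof}

\begin{lemma}\label{lem:dual}
For every $p\in\R^S$ and $\eps>0$, there is $\lambda\in\Lambda$ such that $J_p(Q)+\Gamma(Q,\lambda)\le w_S(p)+\eps$ for all $Q\in\Pc$.
\end{lemma}

\begin{proof}
Write $\mathcal L(Q,\lambda):=J_p(Q)+\Gamma(Q,\lambda)$ and $v:=w_S(p)+\eps/2$. Suppose that the claim is false, and take $\lambda_1=0$ and $\lambda_2,\dots,\lambda_k\in\Lambda$. The convex set $\{(\mathcal L(Q,\lambda_j))_{j\le k}:Q\in\Pc\}$ meets $(v,\infty)^k$. Otherwise, a separating hyperplane would give a convex combination $\lambda$ of the $\lambda_j$ with $\mathcal L(\cdot,\lambda)\le v$.

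Hence the closed subsets $\{\mathcal L(\cdot,\lambda)\ge v\}\cap\{J_p\ge v\}$ of the compact set $\{J_p\ge v\}$ have the finite intersection property. Let $Q$ belong to all of them. As $\Lambda$ is a cone, $\Gamma(Q,\cdot)\ge0$. So $Q$ is incentive compatible and $J_p(Q)>w_S(p)$, a contradiction.
\end{proof}

\section{Retirement and Golden Parachutes}\label{sec:gp}

We call an incentive compatible contract \emph{efficient} if no other one gives the same utilities $J^i$ and a larger $J^{\rm P}$. The optimal contracts for $V^{\rm P}(R)$ and for $w_S(p)$ are efficient. We prove Theorem \ref{th:gp}.$(i)$--$(ii)$ for all efficient contracts, and we drop the index $i$ when only one agent is concerned.

\begin{proof}[Proof of Theorem \ref{th:gp}.$(i)$]
\emph{Step $1$: an employed agent has bounded continuation utility.} Let $\Delta:=\max_{S\ni i}|f(S)-f(S\setminus\{i\})|$, and choose $\bar y=\bar y_i$ with $h|F'(\bar y)|>\Delta$. Set $\theta:=\tau\wedge\inf\{t:Y_t>\bar y\}$.

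Modify the contract by retiring agent $i$ at $\theta$, with the constant utility flow $Y_\theta$. The other agents keep their payments and retirement dates. The martingale $M^i$ is stopped at $\theta$, and the other $M^j$ are unchanged. So the new contract is incentive compatible and gives the same utilities.

On $\{\theta<\infty\}$, put $T:=\E_\theta\int_\theta^\tau e^{\theta-t}\d t$. Jensen's inequality and concavity give
\[
\E_\theta\int_\theta^\infty e^{\theta-t}F(\eta_t)\,\d t\le F(Y_\theta+hT)\le F(Y_\theta)-h|F'(Y_\theta)|T .
\]
The modification costs at most $\Delta T$ in revenue. The conditional gain of the principal is therefore at least $(h|F'(Y_\theta)|-\Delta)T$, which is positive on $\{\theta<\tau\}$ and zero on $\{\theta=\tau\}$. Efficiency forces $\theta=\tau$ and equality in Jensen's inequality. Thus
\begin{equation}\label{bound}
0\le Y_t\le\bar y\ \text{ for }t<\tau,\qquad\eta_t=Y_\tau\ \text{ for a.e. }t>\tau .
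\end{equation}

\emph{Step $2$: careers have exponential tails.} By Lemma \ref{lem:IC} and the Kunita--Watanabe inequality, the continuous martingale part of $Y$ satisfies
\begin{equation}\label{QV}
\d\langle Y^c\rangle_t\ge2\kappa\1_{\{t<\tau\}}\d t .
\end{equation}
Let $\chi(y):=1-e^{-ky}$, with $k:=(\bar y+h+1)/\kappa$. Apply It\^o's formula with \eqref{dY}. The jump terms are non-positive because $\chi$ is concave. Before $\tau$, the drift of $\chi(Y)$ is at most
\[
\chi'(Y)(\bar y+h-k\kappa)\le-m,\qquad m:=ke^{-k\bar y}.
\]
Hence $\chi(Y_{t\wedge\tau})+m(t\wedge\tau)$ is a non-negative super-martingale, and $\E_t[(\tau-t)^+]\le1/m$. Markov's inequality, iterated, gives $\P[\tau>2n/m]\le2^{-n}$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gp}.$(ii)$]
\emph{Step $1$: a tail estimate.} Fix $T>0$ and let $A:=\{\tau_i>T\}$. On $A$, the principal could retire everybody at time $T$, with the utility flows $Y^j_T$. This preserves utilities and incentives, so $\E[\1_A\Pi_T]\ge\E[\1_A\sum_jF_j(Y^j_T)]$. By \eqref{bound}, the agents who have already retired contribute equally to both sides, and the others satisfy $Y^j_T\le\bar y_j$. Therefore
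\[
\E\Big[\1_A\int_T^\infty e^{T-s}|F_i(\eta^i_s)|\,\d s\Big]\le\Big(\max f+\sum_j|F_j(\bar y_j)|\Big)\P[A].
\]
With \eqref{growth} and $(i)$, this yields
\begin{equation}\label{tail}
\lim_{T\to\infty}\E\Big[\1_{\{\tau>T\}}\int_T^\infty e^{T-s}|F'(\eta_s)|\,\d s\Big]=0 .
\end{equation}

\emph{Step $2$: deferring pay.} We use the perturbation of Rogerson \cite{Rog}. Let $E$ be a progressive subset of $\{t\le T_0,\ t<\tau,\ \eta_t\ge\delta\}$, for some $T_0,\delta>0$, and let $\vartheta:=\int_0^\infty e^{-t}\1_E\,\d t$. For $T\ge T_0$ and $0<\eps<\delta$, replace $\eta$ by
\[
\eta-\eps\1_E+\eps e^T\vartheta\1_{\{t>T\}} .
\]
The variable $G$ is unchanged, and so are utilities and incentives. We differentiate $J^{\rm P}$ at $\eps=0$, which \eqref{growth} permits. Efficiency gives
\[
\E\int_0^\infty e^{-t}\1_E|F'(\eta_t)|\,\d t\le\E\Big[\vartheta\int_T^\infty e^{T-s}|F'(\eta_s)|\,\d s\Big].
\]
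By \eqref{bound} and \eqref{tail}, the right-hand side tends to $\E[\vartheta|F'(Y_\tau)|]$ as $T\to\infty$. Since $E$ is arbitrary, $|F'(\eta_t)|\le\E_t|F'(Y_\tau)|$ a.e. on $\{t<\tau,\ \eta_t>0\}$. The same inequality is obvious where $\eta_t=0$. This is \eqref{euler}.

Finally, suppose that $\{\tau>0\}$ is non-null and that $Y_\tau=0$ a.s. on this event. As $|F'|$ is strictly increasing, \eqref{euler} shows that $\eta=0$ there. Then $Y_0=-h\,\E_0\int_0^\tau e^{-t}\d t<0$ on $\{\tau>0\}$, which contradicts Lemma \ref{lem:IC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gp}.$(iii)$]
Assume first that \eqref{crit} fails, and take any incentive compatible contract. For one agent, let $\tilde Y:=Y+\eps$ and $\tilde\eta:=\eta+\eps$, with $\eps>0$. By concavity, $F(\tilde\eta)\le F(\tilde Y)+F'(\tilde Y)(\tilde\eta-\tilde Y)$. Together with It\^o's formula, \eqref{QV} and the definition of $c=c_i$, this shows that
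\[
e^{-t}F(\tilde Y_t)+\int_0^te^{-s}\big(F(\tilde\eta_s)+c\1_{\{s<\tau\}}\big)\d s
\]
is a local super-martingale. Jensen's inequality gives $e^{-t}|F(\tilde Y_t)|\le\E_t\int_t^\infty e^{-s}|F(\tilde\eta_s)|\d s$. So the process is of class (D), and its first term tends to $0$ in $L^1$. Letting $t\to\infty$ and then $\eps\to0$, we obtain
\[
\E\int_0^\infty e^{-s}\big(F_i(\eta^i_s)+c_i\1_{\{s<\tau_i\}}\big)\d s\le F_i(J^i).
\]
We sum over $i$ and use $f(S_s)\le\sum_{i\in S_s}c_i$. This gives $J^{\rm P}\le\sum_iF_i(R_i)$ for every feasible contract. The bound is attained by hiring nobody, so there is no Golden Parachute.

Now let $S$ satisfy \eqref{crit}. Choose $y\in(0,\infty)^S$, and a closed ball in $(0,\infty)^S$ centred at $y$, on which
\[
\Phi(x):=f(S)+\sum_{i\in S}\big(h_iF_i'(x_i)+\kappa_iF_i''(x_i)\big)>0 .
\]
Let $Y^i_t:=y_i+h_it+\beta_iW^i_t$, and let $\theta$ be the minimum of $1$ and the exit time of $Y$ from the ball. Employ the team $S$ until $\theta$, with $\eta^i_t:=Y^i_{t\wedge\theta}$. The other agents are neither hired nor paid. Then $G^i=y_i+\beta_i\int_0^\theta e^{-t}\d W^i_t$, so the contract is incentive compatible and $J^i=y_i$. By It\^o's formula,
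\[
J^{\rm P}=\sum_{i\in S}F_i(y_i)+\E\int_0^\theta e^{-t}\Phi(Y_t)\,\d t>\sum_{i\in S}F_i(y_i).
\]
Take $R_i:=y_i$ for $i\in S$, and $R_i:=0$ otherwise. A feasible contract which hires nobody yields at most $\sum_iF_i(R_i)$. Hence every optimal contract hires some agent with positive probability, and we conclude by $(ii)$.
\end{proof}

\section{Dynamic programming equation and verification}\label{sec:dpe}

From now on, signals are independent. We fix $S\neq\emptyset$, and we write $w:=w_S$, $\varphi:=\varphi_S$, $\Oc:=\Oc_S$ and $\underline\tau:=\min_{i\in S}\tau_i$. For $p\in\R^S$ and $\lambda\in\R^S_+$, set
\[
k(p,\lambda):=f(S)+\sum_{i\in S}\big(U_i(p_i)-p_ih_i-\lambda_i\beta_i\big).
\]

\subsection{A Lagrangian identity}

Take any contract, a bounded stopping time $\theta\le\underline\tau$, and a bounded predictable process $\lambda$ with values in $\R_+^S$. Let $P^i:=p_i+\int_0^\cdot\lambda^i\,\d W^i$. We compute $\E[P^i_\theta G^i]$ in two ways. By \eqref{cov}, it equals $p_iJ^i+\E\int_0^\theta e^{-t}\lambda^i_tZ^i_t\,\d t$. By conditioning, it equals $\E[\int_0^\theta e^{-t}P^i_t(\eta^i_t-h_i)\d t+e^{-\theta}P^i_\theta Y^i_\theta]$. Hence
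\begin{equation}\label{lag}
J_p=\E\Big[\int_0^\theta e^{-t}\big(k(P_t,\lambda_t)-\mathfrak a_t-\mathfrak b_t\big)\d t+e^{-\theta}\big(\Pi_\theta+P_\theta\cdot Y_\theta\big)\Big],
\end{equation}
where
\[
\mathfrak a:=\sum_{i\in S}\big(U_i(P^i)-P^i\eta^i-F_i(\eta^i)\big)\ge0,\qquad\mathfrak b:=\sum_{i\in S}\lambda^i(Z^i-\beta_i).
\]
If the contract is incentive compatible, then $\mathfrak b\ge0$. In that case we also have, almost surely, for every finite stopping time $\theta\le\underline\tau$,
\begin{equation}\label{cont}
\Pi_\theta+q\cdot Y_\theta\le w(q)\ \text{ for all }q,\qquad\Pi_\theta+q\cdot Y_\theta\le\varphi(q)\ \text{ for all }q\ \text{ on }\{\theta=\underline\tau\}.
\end{equation}
To see this, fix $q$ and apply the definition of $w$ to the continuation contracts on all the events of $\Fc_\theta$. On $\{\theta=\tau_i\}$, apply instead the definition of $w_{S\setminus\{i\}}$, and bound the contribution of agent $i$ by $U_i(q_i)$. Continuity in $q$ gives a common null set.

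Finally, if $\psi\in C^2$ and $P$ is bounded on $[0,\theta]$, It\^o's formula gives
\begin{equation}\label{ito}
\E\Big[\int_0^\theta e^{-t}k(P_t,\lambda_t)\,\d t+e^{-\theta}\psi(P_\theta)\Big]=\psi(p)+\E\int_0^\theta e^{-t}\mathcal A^{\lambda_t}\psi(P_t)\,\d t,
\end{equation}
where $\mathcal A^\lambda\psi:=k(\cdot,\lambda)-\psi+\frac12\sum_i\lambda_i^2\psi_{ii}$. The infimum of $\mathcal A^\lambda\psi$ over $\lambda\in\R^S_+$ is $-\infty$ if some $\psi_{ii}$ is non-positive. Otherwise it is attained at $\lambda_i=\beta_i/\psi_{ii}$, and
\begin{equation}\label{inf}
\min_{\lambda\in\R^S_+}\mathcal A^\lambda\psi=f(S)+\sum_{i\in S}\Big(U_i(p_i)-p_ih_i-\frac{\kappa_i}{\psi_{ii}}\Big)-\psi .
\end{equation}

\subsection{The viscosity property}

\begin{proof}[Proof of Theorem \ref{th:reg}.$(i)$]
We may assume that all contacts with test functions are strict.

\emph{Step $1$: sub-solution.} Let $\psi$ touch $w$ from above at $p\in\Oc$. By \eqref{inf}, it suffices to show that $\mathcal A^\lambda\psi(p)\ge0$ for every constant $\lambda\in\R_+^S$. If this fails for some $\lambda$, there are $\delta>0$ and a closed ball centred at $p$ such that
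\[
\mathcal A^\lambda\psi\le-\delta,\quad w\le\psi,\quad\varphi\le\psi-\delta\ \text{ in the ball},\qquad w\le\psi-\delta\ \text{ on its boundary}.
\]
Take a contract which attains $w(p)$. Let $\theta$ be the minimum of $1$, $\underline\tau$ and the exit time of $P$ from the ball. By \eqref{lag}, \eqref{cont} and \eqref{ito},
\[
w(p)\le\psi(p)-\delta\,\E\big[1-e^{-\theta}+e^{-\theta}\1_{\{\theta<1\}}\big]\le\psi(p)-\delta(1-e^{-1}),
\]
a contradiction.

\emph{Step $2$: a dual dynamic programming inequality.} Fix $p\in\R^S$, a closed ball centred at $p$, and $\eps>0$. Let $\lambda\in\Lambda$ be given by Lemma \ref{lem:dual}. On the Wiener space, let everybody work, and set $\eta^i:=U_i'(P^i)$ and $P^i:=p_i+\int_0^\cdot\lambda^i\,\d W^i$. The multiplier $\lambda$ depends on past payments. However, its value on $(t_k,t_{k+1}]$ depends only on the path up to $t_k$, so these processes are well defined by induction on $k$. Let $\theta$ be the minimum of $1$ and the exit time of $P$ from the ball.

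Choose a finite $\eps$-net $(q_l)$ of the ball. For each $l$, take a contract which attains $w(q_l)$, independent of everything else. At time $\theta$, switch to the contract of the point $q_l$ nearest to $P_\theta$, and use its Brownian motion for the later increments of $B$. The result is a contract, with law $Q$ say. It need not be incentive compatible before $\theta$, but $Z^i\ge\beta_i$ on $(\theta,\tau_i)$, and $\mathfrak a=0$ before $\theta$. By Lemma \ref{lem:dual}, \eqref{Gamma} and \eqref{lag},
\[
w(p)+\eps\ge J_p(Q)+\E\int_0^\theta e^{-t}\mathfrak b_t\,\d t=\E\Big[\int_0^\theta e^{-t}k(P_t,\lambda_t)\,\d t+e^{-\theta}\big(\Pi_\theta+P_\theta\cdot Y_\theta\big)\Big].
\]
The utility vector of the $l$-th contract is a sub-gradient of $w$ at $q_l$. Its norm is thus at most $L$, a Lipschitz constant of $w$ near the ball. Given the path up to $\theta$, the conditional mean of $\Pi_\theta+P_\theta\cdot Y_\theta$ is therefore at least $w(P_\theta)-2L\eps$. Hence
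\begin{equation}\label{ddp}
w(p)+(1+2L)\eps\ge\E\Big[\int_0^\theta e^{-t}k(P_t,\lambda_t)\,\d t+e^{-\theta}w(P_\theta)\Big].
\end{equation}

\emph{Step $3$: super-solution.} Let $\psi$ touch $w$ from below at $p$, with all the $\psi_{ii}(p)$ positive. Suppose that \eqref{inf} is positive at $p$. Then there are $\delta>0$ and a closed ball centred at $p$ such that
\[
\mathcal A^\lambda\psi\ge\delta\ \text{ for all }\lambda\ \text{ and }\ w\ge\psi\ \text{ in the ball},\qquad w\ge\psi+\delta\ \text{ on its boundary}.
\]
By \eqref{ddp} and \eqref{ito}, $(1+2L)\eps\ge\delta(1-e^{-1})$ for every $\eps>0$, a contradiction.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{th:reg}.$(iii)$, admitting $(ii)$]
The coefficients $\lambda_i:=\beta_i/w_{ii}$ are $C^1$ on $\Oc$. Since $w\ge\sum_iU_i$, equation \eqref{DPE} gives $\kappa_i/w_{ii}\le f(S)-p\cdot h$, so they have at most linear growth. Hence \eqref{SDE} has a unique strong solution up to $\zeta$, and $P_\zeta\in\partial\Oc$ on $\{\zeta<\infty\}$.

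Take a contract which attains $w(p)$, and solve \eqref{SDE} on its probability space. Exhaust $\Oc$ by compact sets, and let $\theta_n$ be the minimum of $n$ and the exit time from the $n$-th set. Let $\theta\le\theta_n\wedge\underline\tau$ be a stopping time. We have $\mathcal A^{\lambda}w=0$ on $\Oc$, by \eqref{DPE} and \eqref{inf}. Subtracting \eqref{lag} from \eqref{ito}, applied with $\psi=w$, we find
\[
0=\E\Big[\int_0^\theta e^{-t}(\mathfrak a_t+\mathfrak b_t)\,\d t+e^{-\theta}\big(w(P_\theta)-\Pi_\theta-P_\theta\cdot Y_\theta\big)\Big].
\]
All three terms are non-negative, so they all vanish.

Take first $\theta=\theta_n\wedge\underline\tau$. By \eqref{cont}, the last term is positive on $\{\underline\tau\le\theta_n\}$, so this event is null. Thus $\zeta\le\underline\tau$, and $\underline\tau$ is finite by Section \ref{sec:gp}. Next, $\mathfrak a=0$ means that $\eta^i=U_i'(P^i)$. Taking $\theta=t\wedge\theta_n$, we see from \eqref{cont} that the affine function $q\mapsto\Pi_t+q\cdot Y_t$ touches $w$ from below at $P_t$, for $t<\zeta$. Hence $Y_t=\nabla w(P_t)$.

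Finally, $\zeta$ is announced by $(\theta_n)$, so it is predictable. The predictable stopping theorem gives
\[
\E[\Pi_\zeta+P_\zeta\cdot Y_\zeta\,|\,\Fc_{\zeta-}]=\Pi_{\zeta-}+P_\zeta\cdot Y_{\zeta-}=w(P_\zeta).
\]
In view of \eqref{cont}, $\Pi_\zeta+P_\zeta\cdot Y_\zeta=w(P_\zeta)$. This equals $\varphi(P_\zeta)$ because $P_\zeta\notin\Oc$.
\end{proof}

\section{Analysis of the dynamic programming equation}\label{sec:reg}

The idea is to compare three points on a line parallel to $e_1$. At a maximum of a penalised second difference, $w_{11}$ is larger at the middle point than at the two ends. A logarithmic penalty makes the resulting gap in $1/w_{11}$ a large multiple of the distance between the points. The other terms of the equation can only account for a bounded multiple of that distance.

\begin{proof}[Proof of Theorem \ref{th:pde}]
We take $i=1$ and assume that $L>0$.

\emph{Step $1$: the three-point function.} Set
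\[
c_*:=\frac1{2C^2},\qquad\nu:=\frac{2L}{\rho^2},\qquad\ell_0:=\min\Big\{\frac\rho2,\frac{c_*}\nu\Big\},
\]
and choose $A$ so large that
\begin{equation}\label{A}
\frac1C\Big(\frac A4-\nu\Big)\ge1+C+\frac{nC\nu}{c_*^2}.
\end{equation}
Let $\omega(\ell):=A^{-1}\log(1+K\ell)$, where $K$ is determined by $\omega(\ell_0)=4L+\ell_0$. The concavity of $\omega$, and the inequality $1/\log(1+s)\le1/s+1/2$, give
\begin{equation}\label{omega}
\omega(\ell)\ge\ell+2\nu\ell^2,\qquad\frac1{2\omega'(\ell)}-\frac\ell{2\omega(\ell)}\ge\frac{A\ell}4,\qquad0<\ell\le\ell_0 .
\end{equation}
Consider points $x=(x_1,z')$, $y=(y_1,z')$ and $z=(z_1,z')$, and write
\[
a:=x_1-z_1,\qquad b:=z_1-y_1,\qquad\ell:=a+b .
\]
On the compact set $\{a,b\ge0,\ \ell\le\ell_0,\ |z|\le\rho\}$, define
\[
\Psi(x_1,y_1,z):=b\,w(x)+a\,w(y)-\ell\,w(z)-ab\big(\omega(\ell)+\nu|z|^2\big).
\]
We claim that $\Psi\le0$. Taking $z=0$ and $a=b=t$ then proves the theorem, with $K_0=2K/A$ and $t_0=\ell_0/2$.

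The sum of the first three terms of $\Psi$ is at most $2Lab$. Hence $\Psi\le0$ on the boundary of the set, that is, when $ab=0$, $\ell=\ell_0$ or $|z|=\rho$. Suppose that $\Psi$ has a positive maximum. All maximum points are then interior.

\emph{Step $2$: regularisation.} Replace $w$ by its sup-convolution $w^\eps$ at $x$ and $y$, and by its inf-convolution $w_\eps$ at $z$. For small $\eps$, the resulting function $\Psi_\eps$ has an interior maximum, at which $a$ and $b$ are bounded away from $0$ uniformly in $\eps$. It is semiconvex near this point.

The maps which send $(x_1,y_1,z)$ to $x$, to $y$ and to $z$ are linear and onto. We can therefore use Alexandrov's theorem and Jensen's lemma \cite[Theorem A.2 and Lemma A.3]{CIL}. They give points, arbitrarily close to the maximum, at which $w^\eps$ is twice differentiable at $x$ and $y$, $w_\eps$ is twice differentiable at $z$, and $D^2\Psi_\eps\le o(1)$. Here and below, $o(1)$ tends to $0$ when we first approach the maximum and then send $\eps$ to $0$.

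Denote by $q_j(x)$, $q_j(y)$ and $q_j(z)$ the pure second derivatives of these functions at the three points, and put $m_j:=1/q_j$. The points which realise the convolutions lie within $2L\eps$ of $x$, $y$ and $z$. So the sub-solution property and (H1) give
\begin{equation}\label{ends}
H(x,m(x))\ge-o(1),\qquad H(y,m(y))\ge-o(1).
\end{equation}
By (H1) and (H2), this implies $q_j(x)\ge c_*$ and $q_j(y)\ge c_*$ for all $j$. Similarly, provided that all the $q_j(z)$ are positive,
\begin{equation}\label{mid}
H(z,m(z))\le o(1).
\end{equation}

\emph{Step $3$: second-order conditions.} We use only the diagonal entries of $D^2\Psi_\eps$, in the coordinates $(x_1,y_1,z_1,z')$.

In the variable $x_1$, we obtain $b\,q_1(x)\le2b\,\omega'(\ell)+ab\,\omega''(\ell)+o(1)$. The variable $y_1$ is symmetric. Since $\omega''\le0$,
\begin{equation}\label{e1}
m_1(x),\ m_1(y)\ge\bar m-o(1),\qquad\text{where }\bar m:=\frac1{2\omega'(\ell)} .
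\end{equation}

In the variable $z_1$, the length $\ell$ is constant, and $(ab)'=a-b$, $(ab)''=-2$. Thus
\[
-\ell\,q_1(z)\le-2\omega(\ell)-2\nu|z|^2+4\nu(a-b)z_1+2\nu ab+o(1)\le-2\omega(\ell)+2\nu\ell^2+o(1),
\]
where we used $-2z_1^2+4(a-b)z_1\le2(a-b)^2$ and $(a-b)^2+ab\le\ell^2$. By \eqref{omega}, $q_1(z)$ is positive and
\begin{equation}\label{e2}
m_1(z)\le\frac\ell{2(\omega(\ell)-\nu\ell^2)}+o(1)\le\frac\ell{2\omega(\ell)}+\nu\ell+o(1)\le\bar m-\Big(\frac A4-\nu\Big)\ell+o(1).
\end{equation}

For $j\ge2$, set $\bar q_j:=(b\,q_j(x)+a\,q_j(y))/\ell\ge c_*$. In the variable $z_j$, we obtain
\[
q_j(z)\ge\bar q_j-\frac{2\nu ab}\ell-o(1)\ge\bar q_j-\frac{\nu\ell}2-o(1).
\]
Since $\nu\ell\le c_*$, it follows that $q_j(z)$ is positive and
\begin{equation}\label{e3}
m_j(z)\le\frac1{\bar q_j}+\frac{\nu\ell}{c_*^2}+o(1).
\end{equation}

\emph{Step $4$: contradiction.} By \eqref{ends}, \eqref{e1}, (H1) and (H2),
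\[
H\big(z,\bar m,(1/q_j(x))_{j\ge2}\big)\ge-C\ell-o(1),
\]
and the same holds with $y$ in place of $x$. By (H3), it also holds with $\bar q_j$ in place of $q_j(x)$. Now \eqref{e2}, \eqref{e3}, (H2) and \eqref{A} give
\[
H(z,m(z))\ge-C\ell+\frac1C\Big(\frac A4-\nu\Big)\ell-\frac{nC\nu}{c_*^2}\,\ell-o(1)\ge\ell-o(1).
\]
As $\ell$ stays away from $0$, this contradicts \eqref{mid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}.$(ii)$]
The function $w$ is convex, so $w$ and $g$ are locally Lipschitz continuous. The operator \eqref{H} therefore satisfies (H1) and (H2) on every ball whose closure lies in $\Oc$. It satisfies (H3) because $q\mapsto-1/q$ is concave.

By $(i)$ and Theorem \ref{th:pde}, the pure second derivatives of $w$ are locally bounded from above in $\Oc$, in the sense of distributions. As $w$ is convex, $w\in C^{1,1}_{\rm loc}(\Oc)$. The viscosity inequalities hold at every point where $w$ is twice differentiable. So on any such ball, for some constants $0<\underline q<\bar q$,
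\[
\sum_{i\in S}\frac{\kappa_i}{w_{ii}}=g\quad\text{and}\quad\underline q\le w_{ii}\le\bar q\qquad\text{almost everywhere}.
\]
Let $\chi$ be a smooth concave function on $\R$ which equals $-1/q$ on $[\underline q,\bar q]$, and whose derivative lies between two positive constants. Then $\sum_i\kappa_i\chi(w_{ii})=-g$ almost everywhere. Since $w\in C^{1,1}$, Jensen's lemma shows that this equation also holds in the viscosity sense.

The new equation is concave and uniformly elliptic, and its right-hand side is Lipschitz continuous. By the Evans--Krylov theorem and Caffarelli's Schauder estimate \cite[Theorems 6.6 and 8.1]{CC}, $w$ is locally $C^{2,\alpha}$ for some $\alpha>0$. Hence \eqref{DPE} holds in the classical sense. Its data are locally $C^{1,\alpha}$, for a possibly smaller $\alpha$, by the assumption on the $U_i'$. By \cite[Lemma 17.16]{GT}, $w$ is locally $C^{3,\alpha}$.
\end{proof}

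\end{document}
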